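\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\f}{\frac}
\newcommand{\s}{\sqrt}
\newcommand{\ti}{\tilde}

\begin{document}

\begin{titlepage}
\thispagestyle{empty}
\begin{center}
{\Large \textbf{Sharp Entropy Bounds for Toric Sasaki-Einstein}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2cm

\begin{abstract}
For an $\mathcal{N}=1$ SCFT dual to a toric Sasaki-Einstein manifold,
write the ratio of the free field entropy to the black hole entropy as
$\f43 f$. Nishioka and Takayanagi conjectured from examples that
$\f89\le f\le f_{max}$ with $f_{max}\sim 1.2$. We prove that every
toric diagram satisfies $\f89\le f<\f{(\pi+2)^2}{24}\approx 1.1015$
and that both constants are optimal. The minimum is attained only by
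$T^{1,1}$ and its orbifolds. The supremum is approached when the
diagram tends to a body bounded by three elliptic arcs. We also obtain
sharp bounds on the central charge in terms of the numbers of vector
and chiral multiplets, which strengthen those of Gulotta. If
non-minimal toric phases are admitted, the supremum of $f$ rises to
exactly $\f{4\pi^2}{27}$.
\end{abstract}
\end{titlepage}

\section{Introduction}

The AdS/CFT correspondence \cite{Mal} gives the entropy of a strongly
coupled gauge theory as the area of a horizon. For $\mathcal{N}=4$
super Yang-Mills, the free theory overestimates this entropy by the
modest factor $\f43$ \cite{GKP}. It is natural to ask how far this
factor can move in theories with less supersymmetry.

Nishioka and Takayanagi \cite{NT} posed this question for the quiver
gauge theories dual to toric Sasaki-Einstein manifolds. They wrote
$S_{free}/S_{strong}=\f43f$ and evaluated $f$, with the field content
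of the minimal toric phase, on several infinite families of toric
diagrams. Their values lie between $\f89$, found for $T^{1,1}$, and
$\f{\pi^2}{9}\approx1.0966$, found in the limit of a circular diagram.
They conjectured that all diagrams obey $\f89\le f\le f_{max}$ with
$f_{max}\sim1.2$. They left open the value of $f_{max}$ and the effect
of changing the toric phase.

The closest general result that we know is due to Gulotta
\cite[Theorem 4.1]{Gul}. It bounds the central charge $a$ by the number
of vector multiplets,
\be
\f{27}{16\pi^2}N_{gauge}<a\le\f14N_{gauge}. \label{gul}
\ee
Since $2N_{gauge}\le N_{matter}\le3N_{gauge}$, this implies
$\f34\le f<\f{4\pi^2}{27}\approx1.4622$. Neither end reaches the
conjectured range.

In this paper we prove the conjecture and determine $f_{max}$. For
every toric diagram we show that
\be
\f89\le f<\f{(\pi+2)^2}{24}\approx1.10150. \label{main}
\ee
Equality on the left holds exactly for parallelograms, that is, for
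$T^{1,1}$ and its orbifolds. The constant on the right cannot be
lowered, even for smooth manifolds. It exceeds the value for the
circle, and we identify the unique limiting shape. We also strengthen
both sides of (\ref{gul}) to
\be
\f{27}{256\pi^2}\left(6N_{gauge}+5N_{matter}\right)<a\le
\f{17N_{gauge}+5N_{matter}}{128}, \label{abound}
\ee
where the upper bound is saturated by both $S^5$ and $T^{1,1}$.

In section 2 we express $f$ through three areas attached to the toric
diagram. In section 3 we prove (\ref{main}) and (\ref{abound}). In
section 4 we find the range of $f$ over all toric phases. In section 5
we collect the results and apply them to the other ratios proposed in
\cite{NT}.

\section{Entropy from Black Hole and Convex Geometry}

Consider the $SU(N)$ quiver theory dual to $AdS_5\times X_5$ at large
$N$. Comparing the free gas with the black hole gives \cite{NT}
\be
f=\f{N_{gauge}+N_{matter}}{16a},\qquad
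a=\f{\pi^3N^2}{4\,\mbox{Vol}(X_5)}, \label{fdef}
\ee
where $N_{gauge}$ and $N_{matter}$ count vector and chiral multiplets.
The toric diagram of $X_5$ is a convex lattice polygon $K$. Let $v_i$
be its vertices in counterclockwise order and $e_i=v_{i+1}-v_i$ its
edges. We write $|\cdot|$ for area and $\wedge$ for the determinant.
The minimal field content is \cite{BFHMS,BZ}\footnote{The sum runs over
edge vectors, equivalently over the legs of the $(p,q)$ web. This is
the reading of the formula which reproduces the tables of \cite{NT}.
As in that paper, (\ref{fdef}) and (\ref{count}) define $f$ for every
toric diagram. We use this definition everywhere except in section 4.}
\be
\f{N_{gauge}}{N^2}=2|K|,\qquad
\f{N_{matter}}{N^2}=\sum_{i<j}|e_i\wedge e_j|. \label{count}
\ee
The last sum is the area of the Minkowski sum of the edges. This
polygon has edges $\pm e_i$, so it is a translate of the difference
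body $K-K$.

For a trial Reeb vector $(3,3z)$, with $z$ inside $K$, the volume
formula of \cite{MSY} reads
\be
\f{\mbox{Vol}(z)}{\pi^3}=\f1{27}\sum_i\f{e_{i-1}\wedge e_i}{d_{i-1}d_i},
\qquad d_i=(v_i-z)\wedge(v_{i+1}-z),
\ee
and $\mbox{Vol}(X_5)$ is its minimum over $z$. The vectors $e_i/d_i$,
turned through a right angle, are the vertices of the polar body
$(K-z)^\circ=\{y:\ y\cdot(x-z)\le1\ \mbox{for all}\ x\in K\}$. Hence
the sum equals $2|(K-z)^\circ|$, and the minimizing $z$ is the
Santal\'o point of $K$. This description of the volume is known
\cite{Gul,MS}.

For any planar convex body $K$ we therefore define
\be
A=|K|,\qquad M=\f12|K-K|-|K|,\qquad P=\min_z|(K-z)^\circ|.
\ee
Here $M$ is the mixed area of $K$ and $-K$. In these terms
\be
\f{N_{gauge}}{N^2}=2A,\quad \f{N_{matter}}{N^2}=2A+2M,\quad
\f{a}{N^2}=\f{27}{8P},\quad f=\f{(2A+M)P}{27}. \label{dict}
\ee

We will use the following standard facts \cite{Sch}. The products $AP$
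and $MP$ are affine invariants. The numbers $A,M,P$ and the Santal\'o
point depend continuously on $K$, and $M$ is monotone under inclusion.
One has
\be
A\le M\le2A, \label{AM}
\ee
with equality on the left only for centrally symmetric bodies and on
the right only for triangles. Triangles have $AP=\f{27}4$,
parallelograms have $AP=8$, and ellipses have $AP=\pi^2$. A body $L$
symmetric about the origin obeys the Blaschke-Santal\'o inequality
$|L||L^\circ|\le\pi^2$, with equality only for ellipses.

Put $\nu(\theta)=(\cos\theta,\sin\theta)$. Let
$h(\theta)=\max_{x\in K}x\cdot\nu(\theta)$ be the support function and
$\ti h(\theta)=h(\theta+\pi)$. When the origin is inside $K$,
\begin{align}
A&=\f12\int_0^{\pi}\left(h^2+\ti h^2-h'^2-\ti h'^2\right)d\theta,\qquad
M=\int_0^{\pi}\left(h\ti h-h'\ti h'\right)d\theta,\nonumber\\
|K^\circ|&=\f12\int_0^\pi\left(h^{-2}+\ti h^{-2}\right)d\theta.
\label{supp}
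\end{align}
The distribution $h''+h$ is a nonnegative measure. If $K$ is strictly
convex, meaning that its boundary contains no segment, then $h$ is
$C^1$.

\section{Entropy Bounds from Toric Diagrams}

Our results follow from three inequalities for planar convex bodies,
\begin{align}
(22A+5M)P&\ge216, \label{I}\\
(2A+M)P&\le\f98(\pi+2)^2, \label{II}\\
(11A+5M)P&\le16\pi^2. \label{III}
\end{align}
By (\ref{AM}), the first contains both of Mahler's planar inequalities,
namely $AP\ge\f{27}4$ in general and $AP\ge8$ for symmetric bodies. The
third strengthens $AP\le\pi^2$. Stability versions of these classical
inequalities appear in \cite{BMMR,Iv}, but we have not found
(\ref{I})--(\ref{III}) in the literature. We prove them in turn.

\subsection{Lower Bound}

We show that polygons satisfy (\ref{I}), with equality only for
triangles and parallelograms. The inequality for other convex bodies
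follows by continuity.

We move the vertices along a common direction,
\be
v_i(t)=v_i+t\,(0,\beta_i),\qquad K_t=\mbox{conv}\{v_i(t)\},\qquad
|t|\le\delta. \label{shadow}
\ee
Meyer and Reisner \cite[Theorem 1 and Proposition 7]{MR}, extending
work of Campi and Gronchi \cite{CG}, proved two facts about such a
family when all $K_t$ have nonempty interior.
\begin{itemize}
\item[(a)] The function $1/P(K_t)$ is convex in $t$.
\item[(b)] If $A(K_t)$ and $1/P(K_t)$ are both affine in $t$, then
$K_t$ is the image of $K_0$ under $x\mapsto x+t\,(0,\lambda(x))$ for
some affine function $\lambda$.
\end{itemize}
We look for speeds $\beta_i$ by counting constraints, as Chen, Li, Xi
and Xu did for Mahler's problem in three dimensions \cite{CLXX}. In our
case the constraints serve to keep $M$ affine in $t$.

Fix a bound on the number of vertices. By John's theorem and affine
invariance, $(22A+5M)P$ attains a minimum $\Psi$ among such polygons.
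Let $K$ be a minimizer, with $n$ vertices and $p\le n/2$ pairs of
parallel edges. Suppose that $K$ is neither a triangle nor a
parallelogram. If $p\geq1$, choose coordinates in which one of the
pairs is vertical.

For small $\delta$, the $v_i(t)$ are the vertices of $K_t$. The area
$A(K_t)$ and all the determinants $e_i(t)\wedge e_j(t)$ are affine in
$t$. We require each parallel pair to stay parallel. This is one linear
condition on $\beta$ per pair, and it holds automatically for the
vertical pair. The solutions form a space of dimension at least
\be
n-\max(p-1,0)\ge4.
\ee
Indeed, $n=4$ implies $p\le1$, and for $n\ge5$ the left side is an
integer not less than $\f n2+1$. Speeds of the form
$\beta_i=\lambda(v_i)$ with $\lambda$ affine span only three
dimensions. We choose a solution which is not of this form.

After shrinking $\delta$, each determinant $e_i(t)\wedge e_j(t)$ either
vanishes identically or has a fixed sign. The sum in (\ref{count}) is
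then affine in $t$, and so is $M(K_t)$. Minimality says that
\be
\f1{P(K_t)}\le\f{22A(K_t)+5M(K_t)}{\Psi},
\ee
with equality at $t=0$. A convex function which lies below an affine
function and touches it at an interior point coincides with it. So
$1/P(K_t)$ is affine by (a), and (b) applies. The map in (b) sends
vertices to vertices, and for small $t$ it must send $v_i$ to $v_i(t)$.
Thus $\beta_i=\lambda(v_i)$, a contradiction.

Every minimizer is therefore a triangle or a parallelogram. These give
$32\cdot\f{27}4=216$ and $27\cdot8=216$, which proves the claim.
Finally, $9(2A+M)=(22A+5M)+4(M-A)$ shows that
\be
f\ge\f89+\f{4}{243}(M-A)P\ge\f89.
\ee
A toric diagram has $f=\f89$ if and only if it is a parallelogram.

\subsection{Upper Bound}

\subsubsection{Three Elliptic Arcs}

We begin with the extremal body. Take vectors with $w_1+w_2+w_3=0$ and
$w_1\wedge w_2=1$, and define
\be
K_*=\Big\{\sum_it_iw_i:\ t_i\ge0,\ \ t_1^2+t_2^2+t_3^2\le1\Big\}.
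\ee
Subtracting $\min_i t_i$ from every $t_i$ does not move the point.
Hence $K_*$ is the union of three quarter ellipses, with corners at the
$w_i$, and $A=\f{3\pi}4$. Its support function at a vector $y$ is
$\big(\sum_i(y\cdot w_i)_+^2\big)^{1/2}$, where $x_+=\max(x,0)$.

If $y$ is an outer normal to the arc from $w_1$ to $w_2$, then the
support function of $-K_*$ at $y$ is $y\cdot(w_1+w_2)$. This arc
contributes $\f12(w_1+w_2)\wedge(w_2-w_1)=1$ to the mixed area, so
$M=3$.

The symmetry of order three puts the Santal\'o point at the origin. The
polar body consists of three quarter ellipses of area $\f\pi4$, on
which two of the $y\cdot w_i$ are positive, and three triangles of area
$\f12$, on which only one is positive. We obtain
\be
2A+M=\f32(\pi+2),\qquad P=\f34(\pi+2),\qquad
f(K_*)=\f{(\pi+2)^2}{24}.
\ee
By continuity it suffices to prove (\ref{II}) for strictly convex $K$,
which we assume until section 3.2.5.

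\subsubsection{Choice of the Center}

Since $P\le|(K-z)^\circ|$ for every interior point $z$, we may pick a
convenient center. This freedom was exploited by Meyer and Pajor
\cite{MP}, and equipartitions have been applied to volume products in
\cite{IS,FHMRZ}. Here we claim that there are an origin inside $K$ and
angles $\theta_1<\theta_2<\theta_3<\theta_4=\theta_1+\pi$ such that
\be
h(\theta_j)=\ti h(\theta_j),\qquad
\f12\int_{\theta_j}^{\theta_{j+1}}\left(h^{-2}+\ti h^{-2}\right)d\theta
=\f{|K^\circ|}3\qquad(j=1,2,3). \label{equi}
\ee

The origins for which $h(\theta)=\ti h(\theta)$ form the midline of the
two supporting lines normal to $\nu(\theta)$. For
$\theta<\theta'<\theta+\pi$, let $\gamma(\theta,\theta')$ be the
intersection of the two midlines. It is the center of a parallelogram
circumscribed about $K$. We first check that these centers stay in a
compact subset of the interior of $K$.

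Map the parallelogram to $[-1,1]^2$. If its center were not interior to
$K$, then after a symmetry of the square we would have
$x_1+bx_2\le0$ on $K$ for some $0\le b\le1$. Since $K$ meets the sides
$x_1=1$ and $x_2=1$, this forces $b=1$ and $(1,-1),(-1,1)\in K$. The
diagonal would then lie in $\partial K$, contrary to strict convexity.
Next let $\theta'-\theta$ tend to $0$ or $\pi$. As $h$ is $C^1$,
$\gamma$ extends continuously to these values, where it is the midpoint
of the contact points of two parallel supporting lines. This midpoint
is interior, again by strict convexity. So there is a convex body
$B\subset\mbox{int}\,K$ which contains all the centers in its interior.

Given $\theta_1\in\mathbb{R}$ and a trial origin $z\in B$, the area
conditions in (\ref{equi}) determine $\theta_2$ and $\theta_3$ uniquely
and continuously. With $h_z=h-z\cdot\nu$, put
\be
F(\theta_1,z)=z-\gamma(\theta_1,\theta_2),\qquad
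\Delta(\theta_1,z)=h_z(\theta_3)-h_z(\theta_3+\pi).
\ee
A common zero of $F$ and $\Delta$ gives (\ref{equi}). Under
$\theta_1\to\theta_1+\pi$ the map $F$ is unchanged, while $\Delta$
changes sign. Because $\gamma$ takes values inside $B$, the map
$F(\theta_1,\cdot)$ has no zero on $\partial B$ and has Brouwer degree
$1$ on $B$.

Suppose that there is no common zero. Let $D_\pm(\theta_1)$ be the
degree of $F(\theta_1,\cdot)$ on the part of $\mbox{int}\,B$ where
$\pm\Delta>0$. Then $F$ never vanishes on the boundaries of these
regions, so the integers $D_\pm$ are independent of $\theta_1$, and
$D_++D_-=1$. But $D_+(\pi)=D_-(0)$, which gives $2D_+=1$. This
contradiction proves (\ref{equi}). We use this origin from now on.

\subsubsection{Reduction to One Variable}

The next step uses the positivity of $h''+h$. Consider the nonnegative
Lipschitz function
\be
u=\f{(h-\ti h)_+^2}{2h}.
\ee
It is chosen to vanish on the normals to the arcs of $K_*$.
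Integrating it against $h''+h$ gives
\be
\int_0^{2\pi}(uh-u'h')\,d\theta\ge0. \label{mult}
\ee
Where $h>\ti h$, we put $q=\ti h/h$ and find
$u'=\f12(1-q^2)h'-(1-q)\ti h'$. It follows that
\begin{align}
h^2+h\ti h+\ti h^2+uh&=\f32\left(h^2+\ti h^2\right),\nonumber\\
h'^2+h'\ti h'+\ti h'^2+u'h'&=\f32\left(h'^2+\ti h'^2\right)
-\f12\left(\ti h'-qh'\right)^2.
\end{align}
These identities also hold almost everywhere on the set $h=\ti h$.
Where $h<\ti h$, they hold with $h$ and $\ti h$ exchanged and $u$
evaluated at $\theta+\pi$. Adding (\ref{mult}) to the expression for
$2A+M$ from (\ref{supp}), we get
\be
2A+M\le\int_0^\pi\left[\f32\left(h^2+\ti h^2-h'^2-\ti h'^2\right)
+\f{(h\ti h'-\ti hh')^2}{2\max(h,\ti h)^2}\right]d\theta. \label{relax}
\ee

Now introduce $\rho>0$ and $\psi\in(-\f\pi2,\f\pi2)$ by
\be
h^2=\rho^2(1+\sin\psi),\qquad \ti h^2=\rho^2(1-\sin\psi).
\ee
Then $h'^2+\ti h'^2=2\rho'^2+\f12\rho^2\psi'^2$ and
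$h\ti h'-\ti hh'=-\rho^2\psi'$. The function $\rho$ is a Euclidean norm
of positive support functions and has period $\pi$. It is therefore the
support function of a convex body $L$ symmetric about the origin, and
$|L|=\int_0^\pi(\rho^2-\rho'^2)d\theta$. So (\ref{relax}) becomes
\be
\f{2A+M}3\le|L|-\int_0^\pi\mu(\psi)^2\rho^2\psi'^2\,d\theta,\qquad
\mu(\psi)^2=\f14-\f1{6(1+|\sin\psi|)}. \label{red}
\ee
We also have
\be
\f12\left(h^{-2}+\ti h^{-2}\right)=\f{\sec^2\psi}{\rho^2},\qquad
\psi(\theta_j)=0. \label{dens}
\ee

Change variables by $d\tau=d\theta/\rho^2$ and denote $d/d\tau$ by a
dot. For the sector $[\theta_j,\theta_{j+1}]$ define
\be
\ell_j=\int d\tau,\qquad E_j=\int\mu^2\dot\psi^2d\tau,\qquad
Y_j=\int\sec^2\psi\,d\tau.
\ee
We have $\sum_j\ell_j=|L^\circ|$, and (\ref{equi}) says that
$Y_j=|K^\circ|/3$. The Blaschke-Santal\'o inequality for $L$ and the
inequality between the arithmetic and harmonic means give
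\be
|L|-\int_0^\pi\mu^2\rho^2\psi'^2d\theta
\le\f{\pi^2}{\ell_1+\ell_2+\ell_3}-\sum_jE_j
\le\sum_j\left(\f{\pi^2}{9\ell_j}-E_j\right). \label{split}
\ee

\subsubsection{Estimate in a Single Sector}

For the moment let $\mu$ be any positive continuous even function on
$[-\f\pi2,\f\pi2]$. For $0<k\le1$ define
\be
W(k)=2\int_0^{\arccos k}\mu(\psi)\s{1-k^2\sec^2\psi}\;d\psi,\qquad
G(k)=\f{\pi/3-W(k)}k,
\ee
and let $C=\sup_kG(k)$. We claim that a Lipschitz function $\psi$ with
$|\psi|<\f\pi2$, which vanishes at both ends of an interval of length
$\ell$, satisfies
\be
\left(\f{\pi^2}{9\ell}-E\right)Y\le C^2. \label{oned}
\ee

The left side is invariant under rescaling $\tau$, so we set
$\ell=\f\pi3$. Take $k=\min\cos\psi$. Then
\be
\mu^2\dot\psi^2+\left(1-k^2\sec^2\psi\right)\ge
2\mu|\dot\psi|\s{1-k^2\sec^2\psi}. \label{square}
\ee
Since $|\psi|$ travels from $0$ to $\arccos k$ and back, integration
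gives $E+\f\pi3-k^2Y\ge2W(k)$. Hence
\be
\left(\f\pi3-E\right)Y\le2G(k)\,kY-(kY)^2\le2C\,kY-(kY)^2\le C^2,
\ee
which is (\ref{oned}). Inserting it in (\ref{split}), with
$Y_j=|K^\circ|/3\ge P/3$, we find
\be
|L|-\int_0^\pi\mu^2\rho^2\psi'^2d\theta\le\f{9C^2}P. \label{master}
\ee

It remains to compute $C$. The substitution
$\sin\psi=\s{1-k^2}\,\sin\sigma$ turns $d\psi/\s{1-k^2\sec^2\psi}$ into
$d\sigma$. In terms of
\be
T(k)=2\int_0^{\pi/2}\mu\,d\sigma,\qquad
I(k)=2\int_0^{\pi/2}\mu\sec^2\psi\,d\sigma,
\ee
we have $W=T-k^2I$. Differentiating the definition of $W$ gives
$W'=-kI$, with no boundary term because the integrand vanishes at the
upper limit. Therefore
\be
G=\f{\pi/3-T}k+kI,\qquad k^2G'=T-\f\pi3. \label{Gp}
\ee

The function $\mu$ in (\ref{red}) increases strictly with $|\psi|$, so
$T$ decreases strictly with $k$. A solution of $T(k)=\f\pi3$ is thus
the unique maximum point of $G$. We check that $k_0=\f{2\s2}3$ is a
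solution. At this value $\sin\psi=x/3$ with $x=\sin\sigma$, and
$4\mu^2=\f{1+x}{3+x}$. Setting $x=2\cos\chi-1$ with
$0\le\chi\le\f\pi3$, we obtain
\be
2\mu\,d\sigma=\f{dx}{\s{(1-x)(3+x)}}=-d\chi,\qquad
\sec^2\psi=\f34\left(\f1{2-\cos\chi}+\f1{1+\cos\chi}\right).
\ee
So $T(k_0)=\f\pi3$, and
\be
I(k_0)=\f34\left(\f\pi{2\s3}+\f1{\s3}\right),\qquad
C=k_0I(k_0)=\f{\pi+2}{\s{24}}.
\ee
Now (\ref{red}) and (\ref{master}) give $(2A+M)P\le27C^2$. This is
(\ref{II}), or equivalently $f\le\f{(\pi+2)^2}{24}$.

\subsubsection{Equality and Lattice Diagrams}

A body which attains equality in (\ref{II}) is strictly convex. To see
this, suppose that $\partial K$ contains a segment of length $2l$, with
midpoint $x_0$ and outer normal $\nu(\theta_0)$. Let $K_\delta$ be the
convex hull of $K$ and $x_0+\delta\nu(\theta_0)$. Then $A$ grows by at
least $l\delta$, and $M$ does not decrease. The support function grows
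by at most
\[
\big(\delta\cos(\theta-\theta_0)-l|\sin(\theta-\theta_0)|\big)_+,
\]
whose integral is $O(\delta^2)$. The Santal\'o point of $K_\delta$
stays in a compact subset of $\mbox{int}\,K$, so
$P(K_\delta)\ge P(K)-O(\delta^2)$. Thus $K_\delta$ has a larger value
of $(2A+M)P$ for small $\delta>0$. In particular, (\ref{II}) is strict
for every polygon.

If $K$ attains equality, the preceding argument applies to it and every
step is an equality. By (\ref{split}), $L$ is an ellipse and the
$\ell_j$ are equal. Linear maps preserve the conditions (\ref{equi}),
so we may assume $\rho=1$, $\tau=\theta$ and $\ell_j=\f\pi3$. In each
sector $k=k_0$, and $|\psi|$ rises monotonically to $\arccos k_0$ and
falls back, with the speed fixed by equality in (\ref{square}). The
rise and fall take the time $T(k_0)=\f\pi3$, which is the whole sector.
This determines $|\psi|$. Moreover $\psi$ is $C^1$ with
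$\psi'(\theta_j)\ne0$, so its sign alternates from one sector to the
next. Hence $h$ is unique up to rotation, and equality in (\ref{II})
holds only for affine images of $K_*$.

Finally, any convex body is a limit of rescaled lattice polygons with
primitive edges. These are the diagrams of smooth toric Sasaki-Einstein
manifolds \cite{FOW}. First approximate the body by a polygon with
vertices $q_i$. For small $\epsilon$ and large $R$, choose lattice
points $v_i$ one after another in the squares of side $\epsilon R$
centered at $Rq_i$. Primitive vectors have asymptotic density $6/\pi^2$
in such squares, so we can make each new edge primitive. The last
vertex must make two edges primitive, which is possible because
$6/\pi^2>\f12$. Applied to $K_*$, this shows that the upper bound in
(\ref{main}) is optimal and completes the proof of (\ref{main}).

\subsection{Bounds on the Central Charge}

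The same method proves (\ref{III}). Let $K$ be strictly convex, with
the origin of section 3.2.2. Put $h_\pm=\f12(h\pm\ti h)$, and now
define $\rho$ and $\varphi\in(-\f\pi2,\f\pi2)$ by
\be
h_+=\rho\cos\varphi,\qquad \s{3/8}\;h_-=\rho\sin\varphi.
\ee
Since $\rho^2=\f58h_+^2+\f3{16}(h^2+\ti h^2)$, the function $\rho$ is
again the support function of a symmetric convex body $L$. From
(\ref{supp}) we get
\be
\f{11A+5M}{16}=\int_0^\pi\left[h_+^2-h_+'^2
+\f38\left(h_-^2-h_-'^2\right)\right]d\theta
=|L|-\int_0^\pi\rho^2\varphi'^2d\theta. \label{exact}
\ee
With $y=h_-/h_+\in(-1,1)$ and $s=y^2$, define $\psi$ by
\be
\tan\psi=\f{y\s{27-5s}}{\s8\,(1-s)},\qquad\mbox{so that}\qquad
\sec^2\psi=\f{(8+3s)(1+s)}{8(1-s)^2}.
\ee
Then (\ref{dens}) holds. Using $\tan\varphi=\s{3/8}\,y$, we find
\be
\left(\f{d\psi}{d\varphi}\right)^2=\f{(27+17s)^2}{3(1+s)^2(27-5s)}
=9-\f{405s+170s^2-135s^3}{3(1+s)^2(27-5s)}\le9. \label{nine}
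\ee
So (\ref{exact}) is at most the left side of (\ref{master}) with the
constant function $\mu=\f13$. The derivation of (\ref{master}) used
only (\ref{equi}), (\ref{dens}) and the fact that $L$ is a symmetric
convex body. For $\mu=\f13$ we have $T\equiv\f\pi3$, so (\ref{Gp})
gives $C=G(1)=\f\pi3$. This proves (\ref{III}) for strictly convex
bodies, and by continuity for all.

As in section 3.2.5, equality requires strict convexity. Since
(\ref{nine}) is strict for $s>0$, it also requires $\psi'=0$ wherever
$\psi\ne0$. Thus $\psi\equiv0$, and $K=L$ is an ellipse. The weight of
$M$ in (\ref{III}) cannot be increased. Indeed,
$h=1+\epsilon\cos3\theta$ gives
\be
\big((1-\lambda)A+\lambda M\big)P
=\pi^2\left[1+\left(8\lambda-\tfrac52\right)\epsilon^2+O(\epsilon^4)\right],
\ee
which exceeds $\pi^2$ for small $\epsilon\neq 0$ if $\lambda>\f5{16}$.

By (\ref{dict}), the inequalities (\ref{III}) and (\ref{I}) are the two
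sides of (\ref{abound}). They imply (\ref{gul}) through (\ref{AM}). The
lower bound on $a$ is stronger than that in (\ref{gul}) unless the
diagram is centrally symmetric, and the upper bound is stronger unless
it is a triangle.

\section{Comparison with Non-minimal Toric Phases}

Seiberg duality preserves $a$ and $N_{gauge}$ among toric phases, but
it can change $N_{matter}$. In this section we evaluate (\ref{fdef})
with the actual field content of a phase. By a toric phase we mean a
properly ordered dimer on the torus \cite{Gul} with no bivalent nodes,
so that massive fields have been integrated out. Its faces are gauge
groups and its edges are chiral fields. By \cite[Theorem 3.1]{Gul}, a
connected dimer without univalent nodes is properly ordered exactly
when it has $2|K|$ faces, where $K$ is the polygon whose $(p,q)$ legs
are the windings of the zigzag paths.

Each edge of the dimer is a crossing of two zigzag paths, and paths
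with windings $w,w'$ cross at least $|w\wedge w'|$ times. Hence
$N_{matter}$ is never smaller than in (\ref{count}), and the bound
$f\geq\f89$ persists. Every node has valence at least three, so Euler's
formula on the torus gives $N_{matter}\le3N_{gauge}$. Together with
(\ref{gul}), this yields
\be
\f89\le f<\f{4\pi^2}{27}\qquad\mbox{in every toric phase}. \label{all}
\ee
We now show that this upper bound is optimal as well.

Take pairwise non-parallel primitive vectors $w_1,\dots,w_r$ with
$r\ge2$. The polygon $Z=\sum_i[0,w_i]$ has area
$c_0=\sum_{i<j}|w_i\wedge w_j|$. Draw closed geodesics in the classes
$w_i$ on the torus, with no triple point, and replace each by $m\geq3$
very close parallel copies. Each of the $c_0$ original crossings
becomes an $m\times m$ grid of crossings.

Put a black node at every crossing and a white node in every
complementary region, and join each region to its corners. The faces of
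this dimer are quadrilaterals, one for each segment between consecutive
crossings. There are $2m^2c_0$ faces and $4m^2c_0$ edges. The zigzag
paths run along the two sides of each geodesic in opposite directions.
The toric diagram is therefore $mZ$, up to a rotation by a right angle.
It has area $m^2c_0$, so the dimer is properly ordered.

Label the crossings of each grid by $(i,j)$ with $1\le i,j\le m$.
Select the segments from $(i,j)$ to $(i+1,j)$ for which
\be
1\le i\le m-1,\qquad 2\le j\le m-1,\qquad i+j\ \mbox{is even}.
\ee
There are $\f12(m-1)(m-2)$ of them in each grid. No two share an
endpoint or border the same cell. So the corresponding faces have no
node in common, and all their nodes have valence four.

Apply Seiberg duality to each selected face. On the dimer this is the
urban renewal move \cite{FHKVW,GK}, which preserves the number of faces
and the windings of the zigzag paths. Each move adds four edges and
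four trivalent nodes, and it lowers the valence of the four old nodes
to three. No bivalent node appears. We obtain a toric phase with
\be
\f{N_{matter}}{N_{gauge}}=2+\f{(m-1)(m-2)}{m^2},\qquad
f=\left(3+\f{(m-1)(m-2)}{m^2}\right)\f{A(Z)P(Z)}{27}.
\ee
As $m\to\infty$, $f$ tends to $\f4{27}A(Z)P(Z)$. Now choose the $w_i$
to be long primitive vectors of nearly equal length, in many nearly
equally spaced directions. Then $Z$ approaches a disk after rescaling,
and $A(Z)P(Z)\to\pi^2$. The supremum of $f$ over all toric phases is
therefore exactly $\f{4\pi^2}{27}$. As in several families of
\cite{NT}, the diagrams $mZ$ have lattice points on their edges, so the
corresponding $X_5$ have orbifold singularities.

\section{Conclusions and Discussions}

We have determined the range of the entropy ratio over all toric
diagrams. With the minimal field content, (\ref{main}) reads
\be
\f{32}{27}\le\f{S_{free}}{S_{strong}}<\f{(\pi+2)^2}{18}\approx1.4687.
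\ee
Thus $f$ never departs from its $\mathcal{N}=4$ value by more than
$\f19$. The restriction to the minimal field content is essential,
since section 4 shows that Seiberg duality can raise $f$ well above
$1.2$.

Three further ratios were introduced in \cite{NT} and evaluated there
for $Y^{p,q}$. The range of $g=N_{gauge}/4a$ is given by (\ref{gul}).
The other two compare the free central charges
$a_{free}=\f1{48}(9N_{gauge}+N_{matter})$ and
$c_{free}=\f1{24}(3N_{gauge}+N_{matter})$ with their common value $a$
in the SCFT. By (\ref{dict}),
\be
h_a=\f{a_{free}}a=\f{(10A+M)P}{81},\qquad
h_c=\f{c_{free}}a=\f{2(4A+M)P}{81}.
\ee
Their minima follow from (\ref{I}), (\ref{AM}) and the identities
\begin{align}
8(10A+M)&=3(22A+5M)+7(2A-M),\nonumber\\
27(4A+M)&=5(22A+5M)+2(M-A).
\end{align}
Their suprema follow from (\ref{III}), because
$\f{10A+M}{11}\le\f{4A+M}5\le\f{11A+5M}{16}$ with equalities for an
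ellipse. In particular, the inequality $a_{free}\ge a$, observed in
\cite{NT} for $Y^{p,q}$, holds for every toric diagram. Table 1 lists
all the ranges.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c||c|c|c|c|}
\hline
Ratio & Minimum & Attained by & Supremum & Limiting shape\\
\hline
$f$ & $\f89$ & parallelogram & $\f{(\pi+2)^2}{24}\approx1.1015$ & $K_*$\\
\hline
$f$ (all phases) & $\f89$ & parallelogram & $\f{4\pi^2}{27}\approx1.4622$ & ellipse\\
\hline
$g$ \cite{Gul} & $1$ & triangle & $\f{4\pi^2}{27}\approx1.4622$ & ellipse\\
\hline
$h_a$ & $1$ & triangle & $\f{11\pi^2}{81}\approx1.3403$ & ellipse\\
\hline
$h_c$ & $\f{80}{81}$ & parallelogram & $\f{10\pi^2}{81}\approx1.2185$ & ellipse\\
\hline
\end{tabular}
\caption{Optimal ranges over all toric diagrams. No supremum is
attained. Except in the second row, the field content is that of
(\ref{count}).}
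\end{center}
\end{table}

Our proofs rely on the toric diagram throughout. They leave open the
broader question raised in \cite{NT} of whether similar bounds hold for
non-toric Sasaki-Einstein manifolds. The inequalities (\ref{abound})
involve only the central charge and the field content, so they can be
tested directly in such theories.

\end{document}
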